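\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{exa}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\<{\langle}
\def\>{\rangle}

\title{\bf A direct proof of well-posedness for locally monotone evolution equations with generalized coercivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Liu and R\"ockner on local and global well-posedness of evolution equations with locally monotone coefficients under a generalized coercivity condition. On bounded subsets of the pivot space, coercivity and growth remove one of the two arguments from the local monotonicity constant. Minty's trick then identifies the Galerkin limit after one application of Fatou's lemma. Neither pseudo-monotone operators nor the Aubin--Lions lemma are needed. The proof also shows that the compact embedding assumed in the theorem is superfluous under its uniqueness hypothesis.
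\end{abstract}

\section{Main results}

We work in a Gelfand triple
$$V\subseteq H\equiv H^*\subseteq V^*$$
of real spaces, with $H$ a separable Hilbert space, $V$ a reflexive Banach space, and the inclusion $V\subseteq H$ continuous and dense. The pairing $\<\cdot,\cdot\>$ of $V^*$ with $V$ extends the inner product of $H$. Our subject is the initial value problem
\begin{equation}\label{eq}
u'(t)=A(t,u(t)),\quad 0<t<T,\qquad u(0)=u_0\in H.
\end{equation}
The map $A:[0,T]\times V\to V^*$ is assumed to be such that $Av:=A(\cdot,v(\cdot))$ is measurable for every integrable function $v:[0,T]\to V$.

For monotone and coercive $A$, problem \eqref{eq} is solved by Galerkin's method and Minty's trick (cf.\ \cite{Li69,Z90}). Liu \cite{L11} allowed the monotonicity constant to depend on both arguments. Liu and R\"ockner \cite{LR13} then weakened the coercivity condition, which brought in local strong solutions of the 3D Navier--Stokes equation and of a surface growth model. Their theorem is also presented in \cite[Section 5.2]{LR15}.

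The difficulty is to identify the weak limit of $Au_n$, where $u_n$ are the Galerkin approximations. In the works just cited this takes two stages. First, $A(t,\cdot)$ is shown to be pseudo-monotone when $V\subseteq H$ is compact. Second, this property is lifted to functions of time by the method of Hirano \cite{H89} and Shioji \cite{S97}. There one proves a pointwise upper bound for $\<Au_n,u_n-u\>$, deduces its convergence in $L^1$, extracts an almost everywhere convergent subsequence, and applies pseudo-monotonicity and Fatou's lemma a second time. The same two stages appear for stochastic equations in \cite[Lemmas 2.15 and 2.16]{RSZ} and are used in the recent paper \cite{LLZ}. An abstract theory of the second stage is developed in \cite{BR17,KR21}.

The proof given here needs neither stage. With $y$ fixed and $\|x\|_H$ bounded, the quantity $\<A(t,x)-A(t,y),x-y\>$ is negative once $\|x\|_V$ is large. Local monotonicity is therefore only needed for $x$ in a ball of $V$ determined by $t$ and $y$. This produces a monotonicity constant $K(t)$ common to all the Galerkin approximations. It may fail to be integrable, but it is finite almost everywhere, and that suffices: in Minty's trick we perturb the limit only on sets of times over which $K$ is integrable.

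The hypotheses are the following. There are constants $\alpha>1$, $\delta>0$, $\beta,C\ge0$ and nonnegative functions $f,h\in L^1([0,T])$ for which, whenever $t\in[0,T]$ and $v,v_1,v_2\in V$:
\begin{enumerate}
\item[$(H1)$] (Hemicontinuity) $\<A(t,v_1+sv_2),v\>$ is a continuous function of $s\in\R$.

\item[$(H2)$] (Local monotonicity)
$$\<A(t,v_1)-A(t,v_2),v_1-v_2\>\le\big(f(t)+\rho(v_1)+\eta(v_2)\big)\|v_1-v_2\|_H^2,$$
with $\rho,\eta:V\to[0,\infty)$ measurable and locally bounded.

\item[$(H3)$] (Generalized coercivity)
$$2\<A(t,v),v\>\le-\delta\|v\|_V^\alpha+h(t)\,g(\|v\|_H^2)+f(t),$$
with $g:[0,\infty)\to[0,\infty)$ continuous and non-decreasing.

\item[$(H4)$] (Growth)
$$\|A(t,v)\|_{V^*}\le\Big(f(t)^{\frac{\alpha-1}{\alpha}}+C\|v\|_V^{\alpha-1}\Big)\big(1+\|v\|_H^\beta\big).$$
\end{enumerate}

\begin{rem}
(1) With $h\equiv1$ these are the assumptions of \cite[Theorem 1.1]{LR13}. A general weight $h$ is the variant mentioned in \cite[Remark 1.1(3)]{LR13}.

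(2) As usual in this theory, ``locally bounded'' means bounded on every ball of $V$. This is how the condition is used in the pseudo-monotonicity lemma of \cite{L11}, on which \cite{LR13} relies; see also \cite[Section 1]{RSZ}.
\end{rem}

A \emph{solution on $[0,T_0]$} is a function
$$u\in L^\alpha([0,T_0];V)\cap C([0,T_0];H),\qquad u'\in L^{\frac{\alpha}{\alpha-1}}([0,T_0];V^*),$$
such that $u(t)=u_0+\int_0^tA(s,u(s))\,ds$ in $V^*$ for all $t\in[0,T_0]$. Here is the theorem to be proved.

\begin{thm}[Liu--R\"ockner]\label{T1}
Assume $(H1)$--$(H4)$, let the embedding $V\subseteq H$ be compact, and let $u_0\in H$.

(i) Problem \eqref{eq} has a solution on $[0,T_0]$ for some $T_0\in(0,T]$. It is the only solution on that interval if, for some constants $C,\gamma\ge0$,
\begin{equation}\label{uniq}
\rho(v)+\eta(v)\le C(1+\|v\|_V^\alpha)(1+\|v\|_H^\gamma),\qquad v\in V.
\end{equation}

(ii) If $g(x)=Cx$, then (i) holds with $T_0=T$.
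\end{thm}

\begin{rem}\label{Rtime}
We prove (i) for every $T_0\in(0,T]$ such that
\begin{equation}\label{time}
\int_0^{T_0}h\,dt<\int_a^\infty\frac{dr}{g(r)},\qquad a:=\|u_0\|_H^2+\int_0^{T_0}f\,dt,
\end{equation}
where $1/0:=\infty$. For $h\equiv1$ this is the existence time of \cite[Remark 1.2(1)]{LR13}. As $T_0\downarrow0$, the left side tends to $0$, while the right side is positive and does not decrease. So \eqref{time} holds for small $T_0$. If $g(x)=Cx$, the right side is infinite and $T_0=T$ is admissible.
\end{rem}

A few more lines give the following extension.

\begin{thm}\label{T2}
Assume $(H1)$--$(H4)$ and \eqref{uniq}. Then the conclusions of Theorem \ref{T1} hold, for every $T_0$ as in \eqref{time}, without compactness of $V\subseteq H$. Moreover, the Galerkin approximations \eqref{gal} satisfy $\|u_n(t)-u(t)\|_H\to0$ for all $t\in[0,T_0]$.
\end{thm}

\begin{rem}
(1) Compactness was known to be unnecessary if $\rho\equiv0$ or $\eta\equiv0$; see \cite{LR10} and \cite[Remark 1.2(2)]{LR13}. It is also absent from the setting of Agresti and Veraar \cite{AV}, which concerns quasilinear equations under local Lipschitz conditions. We are not aware of an earlier proof of Theorem \ref{T2}.

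(2) Several ingredients below are borrowed. Estimate \eqref{key1} is a variant of one in the Hirano--Shioji method. Its use as a majorant for Fatou's lemma and as a source of $V$-bounds at a fixed time comes from there too; compare Claim 1 in the proof of \cite[Lemma 2.6]{LR13}. That Minty's trick tolerates a quadratic error is familiar from Dubinskii's operators of semibounded variation \cite{D68} and from \cite{MS02,LR10}. Part II of \cite{RSZ} also uses a monotonicity argument, after first obtaining strong convergence in $L^\alpha([0,T];H)$. The a priori bound is Bihari's argument \cite{B56}, as in \cite{LR13}. What we add is the one-sided inequality \eqref{key2} and its use in a Minty argument localized in time.

(3) The result for additive noise in \cite{LR13} is derived there from Theorem \ref{T1} by a pathwise substitution. We do not revisit that reduction.
\end{rem}

Section 2 contains the proofs. Section 3 illustrates Theorem \ref{T2} on an unbounded domain.

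\section{Proofs of the Main Theorems}

\subsection{Proof of Theorem \ref{T1}}

Fix $T_0$ satisfying \eqref{time} and put
$$I:=[0,T_0],\qquad X:=L^\alpha(I;V),\qquad X^*=L^{\frac{\alpha}{\alpha-1}}(I;V^*).$$
By $(H4)$, the map $v\mapsto Av$ sends bounded subsets of $X\cap L^\infty(I;H)$ to bounded subsets of $X^*$. We quote two textbook facts (see \cite{Z90}), both of which are already needed in the monotone case.

\smallskip
\noindent\emph{Carath\'eodory's theorem.} Let $F:I\times\R^n\to\R^n$ be measurable in $t$, continuous in $x$, and bounded in norm by an integrable function of $t$. Then $x'=F(t,x)$ has an absolutely continuous solution on $I$ for every initial value.

\smallskip
\noindent\emph{The energy identity.} Let $v_0\in H$ and $w\in X^*$, and suppose that $v(t):=v_0+\int_0^tw\,ds$ belongs to $X$. Then $v\in C(I;H)$ and
\begin{equation}\label{energy}
\|v(t)\|_H^2=\|v_0\|_H^2+2\int_0^t\<w,v\>\,ds,\qquad t\in I.
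\end{equation}

We begin with the inequality on which the proof rests. Given $M>0$, set
$$\kappa(m):=\sup\big\{\rho(v_1)+\eta(v_2):\ \|v_i\|_V^\alpha\le m,\ \|v_i\|_H\le M,\ i=1,2\big\},\qquad m\ge0.$$
This function is finite and non-decreasing, hence Borel measurable.

\begin{lem}\label{Lkey}
For every $M>0$ there is $c\ge1$ with the following property. If $t\in[0,T]$, if $x,y\in V$ satisfy $\|x\|_H,\|y\|_H\le M$, and if $m\ge c\,(f(t)+h(t)+\|y\|_V^\alpha)$, then $D:=\<A(t,x)-A(t,y),x-y\>$ satisfies
\begin{align}
D&\le\tfrac{\delta}{4}\big(m-\|x\|_V^\alpha\big),\label{key1}\\
D&\le\big(f(t)+\kappa(m)\big)\|x-y\|_H^2.\label{key2}
\end{align}
\end{lem}

\begin{proof}
By $(H3)$,
$$\<A(t,x),x\>+\<A(t,y),y\>\le-\tfrac{\delta}{2}\|x\|_V^\alpha+g(M^2)h(t)+f(t).$$
By $(H4)$ and Young's inequality,
\begin{align*}
&|\<A(t,x),y\>|+|\<A(t,y),x\>|\\
&\quad\le(1+M^\beta)\Big(f(t)^{\frac{\alpha-1}{\alpha}}(\|x\|_V+\|y\|_V)+C\|x\|_V^{\alpha-1}\|y\|_V+C\|y\|_V^{\alpha-1}\|x\|_V\Big)\\
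&\quad\le\tfrac{\delta}{4}\|x\|_V^\alpha+c_1\big(f(t)+\|y\|_V^\alpha\big),
\end{align*}
with $c_1$ independent of $t,x,y$. Adding the two estimates gives \eqref{key1} for $c$ large enough.

Inequality \eqref{key2} is trivial if $D\le0$. If $D>0$, then $\|x\|_V^\alpha<m$ by \eqref{key1}. Since also $\|y\|_V^\alpha\le m$, \eqref{key2} follows from $(H2)$.
\end{proof}

The next two lemmas are the routine part of Galerkin's method. Since $H$ is dense in $V^*$, the space $V^*$ is separable, and hence so is $V$. By the Gram--Schmidt process there is an orthonormal basis $e_1,e_2,\dots$ of $H$ whose span is a dense subspace of $V$. Put $H_n:=\operatorname{span}\{e_1,\dots,e_n\}$ and $P_n\xi:=\sum_{i\le n}\<\xi,e_i\>e_i$ for $\xi\in V^*$. The Galerkin equation in $H_n$ is
\begin{equation}\label{gal}
u_n'(t)=P_nA(t,u_n(t)),\qquad u_n(0)=P_nu_0.
\end{equation}

\begin{lem}\label{Lgal}
There is $R>0$ such that, for each $n$, equation \eqref{gal} has a solution on $I$ with
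$$\|u_n(t)\|_H^2+\delta\int_0^t\|u_n\|_V^\alpha\,ds\le R^2,\qquad t\in I.$$
\end{lem}

\begin{proof}
We first check that $P_nA(t,\cdot)$ is continuous. Let $x_j\to x$ in $V$, $z\in V$ and $0<\lambda\le1$. By $(H2)$,
$$\<A(t,x_j)-A(t,x-\lambda z),\,x_j-x+\lambda z\>\le L\|x_j-x+\lambda z\|_H^2$$
with $L$ independent of $j$ and $\lambda$. As $A(t,x_j)$ is bounded in $V^*$ by $(H4)$, we get
$$\limsup_{j\to\infty}\<A(t,x_j),z\>\le\<A(t,x-\lambda z),z\>+L\lambda\|z\|_H^2.$$
Let $\lambda\to0$ using $(H1)$, and then replace $z$ by $-z$. This gives $\<A(t,x_j),z\>\to\<A(t,x),z\>$.

By \eqref{time} and monotone convergence, there are $\varepsilon>0$ and $R>\sqrt a$ such that
$$\int_Ih\,dt<G(R^2),\qquad\text{where } G(y):=\int_a^y\frac{dr}{\varepsilon+g(r)}.$$
Let $\pi$ be the radial projection of $H_n$ onto the ball $\{\|x\|_H\le R\}$. By $(H4)$ and Carath\'eodory's theorem, the problem $u_n'=P_nA(t,\pi u_n)$, $u_n(0)=P_nu_0$, has a solution on $I$. Let $[0,\tau]$ be the largest initial subinterval of $I$ on which $\|u_n\|_H\le R$. There $u_n$ solves \eqref{gal}, so $(H3)$ yields
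$$\|u_n(t)\|_H^2+\delta\int_0^t\|u_n\|_V^\alpha\,ds\le y(t):=a+\int_0^th\,g(\|u_n\|_H^2)\,ds,\qquad t\le\tau.$$
Since $y'\le h\,g(y)$, we have $(G\circ y)'\le h$ a.e., and hence $y<R^2$ on $[0,\tau]$. In particular $\|u_n(\tau)\|_H<R$, which forces $\tau=T_0$.
\end{proof}

Thus $(u_n)$ is bounded in $X$ and $(Au_n)$ is bounded in $X^*$. We pass to a subsequence along which $u_n\rightharpoonup\bar u$ in $X$ and $Au_n\rightharpoonup w$ in $X^*$, and we define
$$u(t):=u_0+\int_0^tw\,ds,\qquad t\in I.$$

\begin{lem}\label{Llim}
We have $u=\bar u$ a.e., $u\in C(I;H)$, and $u_n(t)\rightharpoonup u(t)$ in $H$ for every $t\in I$. In particular $\|u(t)\|_H\le R$. If $v\in X\cap L^\infty(I;H)$ and $D_n:=\<Au_n-Av,u_n-v\>$, then for every $t\in I$, as $n\to\infty$,
\begin{equation}\label{defect}
\int_0^tD_n\,ds=\int_0^t\<w-Av,u-v\>\,ds+\tfrac12\|u_n(t)-u(t)\|_H^2+o(1).
\end{equation}
\end{lem}

\begin{proof}
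For fixed $i$ and $n\ge i$,
$$\<u_n(t),e_i\>=\<u_0,e_i\>+\int_0^t\<Au_n,e_i\>\,ds\longrightarrow\<u(t),e_i\>,\qquad t\in I.$$
These functions are bounded by $R$, so they also converge in $L^\alpha(I)$. Their weak limit is $\<\bar u,e_i\>$, whence $u=\bar u$ a.e. The energy identity now applies to $u$, and $u\in C(I;H)$. Convergence of the coefficients and the bound $\|u_n(t)\|_H\le R$ give $u_n(t)\rightharpoonup u(t)$ in $H$.

Subtracting the energy identities for $u_n$ and $u$, we obtain
\begin{align*}
2\int_0^t\big(\<Au_n,u_n\>-\<w,u\>\big)\,ds&=\|u_n(t)\|_H^2-\|u(t)\|_H^2+o(1)\\
&=\|u_n(t)-u(t)\|_H^2+o(1).
\end{align*}
The remaining terms of $D_n$ are $-\<Au_n,v\>-\<Av,u_n-v\>$. By weak convergence, their integral tends to that of $-\<w,v\>-\<Av,u-v\>$. This proves \eqref{defect}.
\end{proof}

It remains to identify $w$. The following lemma takes the place of both stages described in Section 1.

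\begin{lem}\label{Lminty}
If $V\subseteq H$ is compact, then $w=Au$ a.e.\ on $I$.
\end{lem}

\begin{proof}
Fix a basis vector $e=e_i$. Take $c$ and $\kappa$ corresponding to $M=R+1$, and set
$$m(t):=c\,\Big(f(t)+h(t)+\big(\|u(t)\|_V+\|e\|_V\big)^\alpha\Big),\qquad K(t):=f(t)+\kappa(m(t)).$$
Then $m$ is integrable, and $K$ is measurable and finite a.e. Let $E\subseteq I$ be a measurable set with $\int_EK\,dt<\infty$, let $0<|\lambda|\le1$, and put
$$v:=u-\lambda\mathbf 1_E\,e,\qquad D_n:=\<Au_n-Av,u_n-v\>.$$
By Lemma \ref{Lkey}, for a.e.\ $t$ and all $n$,
\begin{equation}\label{two}
D_n(t)\le\tfrac{\delta}{4}\big(m(t)-\|u_n(t)\|_V^\alpha\big),\qquad D_n(t)\le K(t)\|u_n(t)-v(t)\|_H^2.
\end{equation}
We claim that for such $t$
\begin{equation}\label{point}
\limsup_{n\to\infty}D_n(t)\le K(t)\|u(t)-v(t)\|_H^2=\lambda^2K(t)\mathbf 1_E(t).
\end{equation}
The right side is nonnegative, so only the indices $n$ with $D_n(t)>0$ matter, and we may assume that there are infinitely many. Along these indices $u_n(t)$ is bounded in $V$, by the first inequality in \eqref{two}. By compactness, its weak convergence to $u(t)$ in $H$ is therefore strong. The second inequality in \eqref{two} now gives \eqref{point}.

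Apply \eqref{defect} with $t=T_0$, and then Fatou's lemma with the integrable majorant $\delta m/4$:
$$\lambda\int_E\<w-A(u-\lambda e),e\>\,dt\le\limsup_{n\to\infty}\int_ID_n\,dt\le\lambda^2\int_EK\,dt.$$
Divide by $|\lambda|$ and let $\lambda\to0$ from either side. By $(H1)$, $(H4)$ and dominated convergence,
$$\int_E\<w-Au,e\>\,dt=0.$$
The choices $E=\{K\le N,\ \pm\<w-Au,e\>>0\}$, $N\in\mathbb N$, show that $\<w-Au,e\>=0$ a.e. Since the $e_i$ span a dense subspace of $V$, the lemma follows.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{T1}.}
Existence: by Lemmas \ref{Llim} and \ref{Lminty}, $u$ is a solution on $[0,T_0]$.

Uniqueness: let $u$ and $\tilde u$ be any two solutions on $[0,T_0]$, possibly with different initial values. Under \eqref{uniq} the function $k:=f+\rho(u)+\eta(\tilde u)$ is integrable. By \eqref{energy} and $(H2)$,
$$\|u(t)-\tilde u(t)\|_H^2\le\|u(0)-\tilde u(0)\|_H^2+2\int_0^tk\,\|u-\tilde u\|_H^2\,ds.$$
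Gronwall's lemma gives
$$\|u(t)-\tilde u(t)\|_H^2\le\|u(0)-\tilde u(0)\|_H^2\exp\Big(2\int_0^tk\,ds\Big),\qquad t\in I.$$
This proves uniqueness, as well as continuous dependence on the initial value. By Remark \ref{Rtime}, both (i) and (ii) follow. \qed

\subsection{Proof of Theorem \ref{T2}}

Compactness was used only to obtain \eqref{point}, so we derive \eqref{point} from \eqref{uniq} instead. That condition gives $\kappa(m)\le2C(1+m)(1+M^\gamma)$, so $K$ is now integrable. Take first $E=\emptyset$, that is, $v=u$. By \eqref{defect} and \eqref{two},
$$\|u_n(t)-u(t)\|_H^2\le2\int_0^tK\,\|u_n-u\|_H^2\,ds+o(1),\qquad t\in I.$$
Let $q(t):=\limsup_n\|u_n(t)-u(t)\|_H^2\le4R^2$. Fatou's lemma, with majorant $4R^2K$, gives $q(t)\le2\int_0^tKq\,ds$. Hence $q\equiv0$ by Gronwall's lemma, and $u_n(t)\to u(t)$ in $H$ for every $t$. For arbitrary $E$ and $\lambda$, \eqref{point} is then immediate from the second inequality in \eqref{two}. The rest of the proof of Theorem \ref{T1} is unchanged.

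The argument applies to any subsequence of the Galerkin approximations, and the limit is always the unique solution. So the whole sequence converges in $H$ at every $t\in I$. \qed

\section{Application to an Example}

The applications of Theorem \ref{T1} are worked out in \cite[Section 3]{LR13}. To illustrate Theorem \ref{T2} we take one of them, the Cahn--Hilliard equation, and pose it on the whole space:
\begin{equation}\label{CH}
\partial_tu=-\Delta^2u+\Delta\varphi(u)\quad\text{on }\R^d,\ d\le3,\qquad u(0)=u_0.
\end{equation}
Let $H:=L^2(\R^d)$ and $V:=W^{2,2}(\R^d)$, with $\|v\|_V^2:=\|v\|_H^2+\|\Delta v\|_H^2$. The embedding $V\subseteq H$ is not compact. The estimates below are those used in \cite{LR13} for bounded domains. We claim no novelty for the conclusion; see \cite{AV} for another approach.

\begin{exa}
Let $1\le p\le1+\frac4d$, and let $\varphi\in C^1(\R)$ satisfy $\varphi(0)=0$ and
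$$-C\le\varphi'(x)\le C(1+|x|^{p-1}),\qquad x\in\R.$$
Then for every $u_0\in H$, problem \eqref{CH} has exactly one solution $u\in L^2([0,T];V)\cap C([0,T];H)$.
\end{exa}

\begin{proof}
Define $\<A(u),v\>:=\int_{\R^d}(\varphi(u)-\Delta u)\,\Delta v\,dx$. We take $\alpha=2$, $h\equiv1$ and $f$ a large constant, and we let $C$ vary from line to line. For $u,v\in V$ the mean value theorem gives
\begin{equation}\label{lip}
\|\varphi(u)-\varphi(v)\|_H\le C\big(1+\|u\|_{L^\infty}^{p-1}+\|v\|_{L^\infty}^{p-1}\big)\|u-v\|_H.
\end{equation}
Since $(p-1)d\le4$, the Gagliardo--Nirenberg inequality $\|v\|_{L^\infty}\le C\|v\|_V^{d/4}\|v\|_H^{1-d/4}$ gives
\begin{equation}\label{GN}
\|v\|_{L^\infty}^{p-1}\le C(1+\|v\|_V)(1+\|v\|_H^{p-1}).
\end{equation}
These two estimates imply $(H1)$, and also $(H4)$ with $\beta=p$. By Young's inequality,
$$\<A(u)-A(v),u-v\>\le\tfrac14\|\varphi(u)-\varphi(v)\|_H^2.$$
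So \eqref{lip} yields $(H2)$ with $\rho(v)=\eta(v)=C\|v\|_{L^\infty}^{2p-2}$, and \eqref{GN} yields \eqref{uniq}. Finally, since $\|\nabla v\|_{L^2}^2\le\|v\|_H\|\Delta v\|_H$,
$$\<A(v),v\>=-\|\Delta v\|_H^2-\int_{\R^d}\varphi'(v)|\nabla v|^2\,dx\le-\tfrac12\|v\|_V^2+C\|v\|_H^2.$$
This is $(H3)$ with $g(x)=Cx$, and Theorem \ref{T2} applies with $T_0=T$.
\end{proof}

\end{document}
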